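\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[titletoc,title]{appendix}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\MO}{\mathrm{MCP}_{\mathrm O}}
\newcommand{\MS}{\mathrm{MCP}_{\mathrm S}}
\newcommand{\CD}{\mathrm{CD}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Geo}{Geo}
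\DeclareMathOperator{\dv}{div}

\title{The two measure contraction properties\\ are not equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The measure contraction property $\MCP(K,N)$ was introduced in two forms, by Ohta and by Sturm. They agree when geodesics do not branch, but it has been unknown whether they agree in general. We prove that they do not. For every $K$ and every large $N$, we construct a convex body with a smooth positive density in a three-dimensional normed space which satisfies Ohta's $\MCP(K,N)$ but not Sturm's. In higher dimensions, the loss in the parameter $N$ can be linear. We also show that under Ohta's condition the Poincar\'e constant can be as large as $2^{N^2/2-o(N^2)}$, whereas it is at most exponential in $N$ in the absence of branching.
\end{abstract}

\noindent\textbf{MSC (2020):} 53C23, 30L15, 49Q22

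\section{Introduction}

Alongside the curvature-dimension condition $\CD(K,N)$ of Lott--Villani \cite{LV09} and Sturm \cite{Sturm}, the measure contraction property has become a standard notion of lower Ricci curvature bound. It applies to spaces, such as the Heisenberg group \cite{Juillet}, which satisfy no $\CD$ condition. From the beginning it has had two definitions. Ohta \cite{Ohta} asks that, for each point $x$, the reference measure can be contracted to $x$ along geodesics with a prescribed bound on the compression. Sturm \cite{Sturm} asks for one Markov kernel, choosing intermediate points between $x$ and $y$, which obeys this bound whichever endpoint is regarded as the centre. We write $\MO(K,N)$ and $\MS(K,N)$ for the two conditions. The second is the stronger one, and this leaves a basic question:
\begin{center}
\emph{Do the two definitions describe the same metric measure spaces?}
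\end{center}

The distinction matters in applications. Rajala \cite{Rajala} deduced $\MO(K,N)$ from $\CD(K,N)$ and stressed that his proof does not give $\MS(K,N)$. Sturm \cite{Sturm} derived a Poincar\'e-type inequality from his condition, while Rajala asked whether any local Poincar\'e inequality follows from Ohta's. Recent structure theory, such as Li's rectifiability theorem \cite{Li}, is developed under Ohta's condition.

\begin{example}
The following cases indicate what was known.
\begin{itemize}
\item On non-branching spaces the two conditions coincide \cite[Section 2.3]{Rajala}, and the same holds on essentially non-branching spaces \cite[Section 2.2]{HM}.
\item A convex body in an $n$-dimensional normed space, with Lebesgue measure, satisfies both $\MO(0,n)$ and $\MS(0,n)$. Geodesics may branch, but straight segments serve both endpoints.
\item Ketterer and Rajala \cite{KR} constructed a branching $\MO(0,3)$ space in the $\ell^\infty$ plane. They left open whether it satisfies $\MS(0,3)$.
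\end{itemize}
\end{example}

We answer the question in the negative, within a very simple class of spaces. By a \emph{weighted convex body} we mean a compact convex set with non-empty interior in a finite-dimensional normed space, equipped with the distance given by the norm and a measure with a smooth positive density.

\begin{theorem}[Theorem \ref{T3.3}]\label{main1}
There are absolute constants $c,N_0>0$ such that the following hold for all $K,K'\in\R$ and $N\geq N_0$.
\begin{itemize}
\item[\bf(a)] Some three-dimensional weighted convex body satisfies $\MO(K,N)$ and fails $\MS(K',N')$ for every $1<N'\leq N+\frac14\log_2N$.
\item[\bf(b)] Some weighted convex body satisfies $\MO(K,N)$ and fails $\MS(K',N')$ for every $1<N'\leq(1+c)N$.
\end{itemize}
\end{theorem}

{\bf As far as we know, these are the first spaces which satisfy one of the two conditions and not the other.} Part (b) shows that no additive loss in $N$ restores the equivalence.

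The construction rests on the fact that Ohta's condition is linear in the measure. If two measures can be contracted to a point, then so can their sum, each summand using its own geodesics. We add two measures so that the midpoint set of a pair $(x,y)$ is heavy only near two opposite tips. The first tip moves with $y$ and hardly depends on $x$, so it can absorb little mass when $y$ is the centre. The second tip has the opposite defect. No single kernel can then serve both endpoints.

\bigskip

The same linearity has a much larger effect on the Poincar\'e inequality. For a compact metric measure space $(X,\d,\mm)$ of diameter $D$ and $p\geq1$, put
\[
\lambda_p(X):=\inf\left\{\frac{\int_X\Lip(f)^p\,\d\mm}{\int_X|f|^p\,\d\mm}:\ f\not\equiv0\text{ Lipschitz},\ \int_Xf\,\d\mm=0\right\},
\]
where $\Lip(f)$ is the pointwise Lipschitz constant. When geodesics are almost everywhere unique, $\MO(0,N)$ gives a local $(1,1)$-Poincar\'e inequality with a constant exponential in $N$, by the argument of von Renesse \cite{vR} and Lott--Villani \cite{LV07}. Rajala \cite[Theorem 1.1]{Rajala} obtained the constant $2^{N+3}$ on all $\CD(0,N)$ spaces. On essentially non-branching $\MO(0,N)$ spaces, Han and Milman \cite[Theorem 1.1 and the estimates following it]{HM} found the sharp spectral gap and proved that
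\begin{equation}\label{HM}
D^2\lambda_2(X)\geq N^2\,2^{-N-1}.
\end{equation}
On arbitrary $\MO(K,N)$ spaces, Eriksson-Bique \cite{EB} proved a local $(1,p)$-Poincar\'e inequality for $p>N+1$ and asked whether one can take $p=1$. Our second result shows that branching destroys every bound which is exponential in $N$.

\begin{theorem}[Theorem \ref{T4.2}]\label{main2}
There are absolute constants $C,N_0>0$ such that, for all $K\in\R$ and $N\geq N_0$, some weighted convex body $X$ satisfies $\MO(K,N)$ and
\[
D^p\lambda_p(X)\leq2^{-N^2/2+CpN\log N}\qquad\text{for every }p\geq1.
\]
\end{theorem}

In particular, the constant in a positive answer to Eriksson-Bique's question must be at least $2^{N^2/2-o(N^2)}$. Moreover, a needle decomposition of an $\MO(0,N)$ space may require needles of dimension about $N^2/2$ (Corollary \ref{C4.3}). The example is a box in $\ell^\infty_n$ with rapidly decreasing side lengths. Each side creates a bottleneck on its own scale. The depths of these bottlenecks multiply, while the contraction pays for essentially one of them at a time.

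\begin{remark}
Theorem \ref{main1} concerns large $N$, and we have not looked for the least admissible value. Two related problems are not decided here: whether $\MO(K,N)$ always implies a local $(1,1)$-Poincar\'e inequality with some finite constant, and whether $\CD(K,N)$ implies $\MS(K,N)$ (see \cite{KR}).
\end{remark}

Several ingredients come from earlier work. The use of non-straight geodesics of a polyhedral norm to verify a curvature condition is due to Rajala \cite{RajalaLG} and Ketterer--Rajala \cite{KR}; see also Magnabosco \cite{Mag}. Our densities are built from variants of the extremal one-dimensional densities of Cavalletti--Santarcangelo \cite{CS} and Han--Milman \cite{HM}. The proof of Theorem \ref{main2} uses the multiplicativity of the Hellinger integral, as in Kakutani \cite{Kakutani}.

Section \ref{sec2} collects the definitions and some elementary lemmas. Section \ref{sec3} separates the two conditions, and Section \ref{sec4} treats the Poincar\'e constants. A computation with the distortion coefficients is deferred to Appendix \ref{app}.

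\section{Preliminaries}\label{sec2}

All metric spaces $(X,\d)$ below are compact and geodesic, and all reference measures $\mm$ are finite Borel measures with full support. We write $\Geo(X)$ for the space of constant speed minimizing geodesics $\gamma:[0,1]\to X$, and $e_t(\gamma):=\gamma_t$. We set
\[
Z_t(x,y):=\big\{z\in X:\ \d(x,z)=t\,\d(x,y),\ \d(z,y)=(1-t)\,\d(x,y)\big\}
\]
and $\Lip(f)(x):=\varlimsup_{y\to x}|f(y)-f(x)|/\d(x,y)$.

Let $K\in\R$, $N>1$, $\theta\geq0$ and $\alpha:=\theta\sqrt{|K|/(N-1)}$. The distortion coefficients are
\[
\varsigma^{(t)}_{K,N}(\theta):=
\begin{cases}
t^N,&\alpha=0,\\
t\,\big(\sinh(t\alpha)/\sinh\alpha\big)^{N-1},&K<0,\ \alpha>0,\\
t\,\big(\sin(t\alpha)/\sin\alpha\big)^{N-1},&K>0,\ 0<\alpha<\pi,\\
+\infty,&K>0,\ \alpha\geq\pi.
\end{cases}
\]

\begin{definition}[Ohta \cite{Ohta}]
The space $(X,\d,\mm)$ satisfies $\MO(K,N)$ if the following holds. For every $x\in X$ and every Borel set $A$ with $\mm(A)>0$ (contained in the open ball of radius $\pi\sqrt{(N-1)/K}$ about $x$ if $K>0$), there is a probability measure $\Pi$ on $\Geo(X)$ with $(e_0)_\sharp\Pi=\delta_x$, $(e_1)_\sharp\Pi=\mm(A)^{-1}\mm|_A$ and
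\[
\mm(A)\,(e_t)_\sharp\Big(\varsigma^{(t)}_{K,N}\big(\d(\gamma_0,\gamma_1)\big)\,\Pi\Big)\leq\mm,\qquad t\in[0,1].
\]
\end{definition}

\begin{definition}[Sturm {\cite[Definition 5.1]{Sturm}}]
The space $(X,\d,\mm)$ satisfies $\MS(K,N)$ if, for every $t\in(0,1)$, there is a Markov kernel $P_t$ from $X\times X$ to $X$ such that $P_t(x,y;\cdot)$ is concentrated on $Z_t(x,y)$ for $\mm\times\mm$-a.e.\ $(x,y)$, and, as measures on $X$,
\begin{align}
\int_X\varsigma^{(t)}_{K,N}\big(\d(x,y)\big)P_t(x,y;\cdot)\,\d\mm(y)&\leq\mm\qquad\text{for $\mm$-a.e. }x,\label{S1}\\
\int_X\varsigma^{(1-t)}_{K,N}\big(\d(x,y)\big)P_t(x,y;\cdot)\,\d\mm(x)&\leq\mm\qquad\text{for $\mm$-a.e. }y.\label{S2}
\end{align}
\end{definition}

The condition $\MO(0,N)$ is invariant under rescaling of the distance, and it becomes weaker as $N$ increases. The next lemma, proved in Appendix \ref{app}, lets us pass to other values of $K$.

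\begin{lemma}\label{coeff}
Let $K\in\R$.
\begin{itemize}
\item[\rm(i)] For $N>2$ there is $\theta_0(K,N)>0$ such that every $\MO(0,N-1)$ space of diameter at most $\theta_0(K,N)$ satisfies $\MO(K,N)$.
\item[\rm(ii)] If $N>1$ and $|K|\theta^2\leq1$, then $\varsigma^{(1/2)}_{K,N}(\theta)\geq2^{-N-1}$.
\end{itemize}
\end{lemma}

We equip $X^k$ with the distance $\d_k(\mathbf x,\mathbf y)^2:=\sum_i\d(x_i,y_i)^2$ and the product measure $\mm^k$. We have $\d(x_i,z_i)^2+\d(z_i,y_i)^2\geq\frac12\d(x_i,y_i)^2$, with equality exactly at midpoints. Summing over $i$ gives
\begin{equation}\label{midprod}
Z_{1/2}(\mathbf x,\mathbf y)=\prod_{i=1}^kZ_{1/2}(x_i,y_i).
\end{equation}
Part (ii) of the following lemma is a special case of a result of Ohta \cite{OhtaProd}.

\begin{lemma}[Sums and products]\label{sum}
\leavevmode
\begin{itemize}
\item[\rm(i)] If $(X,\d,\mm_0)$ and $(X,\d,\mm_1)$ satisfy $\MO(0,N)$, so does $(X,\d,\mm_0+\mm_1)$.
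\item[\rm(ii)] If $(X,\d,\mm)$ satisfies $\MO(0,N)$, then $(X^k,\d_k,\mm^k)$ satisfies $\MO(0,kN)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $x$ and $A$, let $\Pi_i$ be admissible for $\mm_i$, and normalize the measure $\mm_0(A)\Pi_0+\mm_1(A)\Pi_1$. A term with $\mm_i(A)=0$ is omitted.

(ii) Given $\mathbf x$, let $\Pi_i$ be admissible for the point $x_i$ and the set $X$. A $k$-tuple of geodesics is a geodesic in $X^k$. Hence $\Pi:=\mm(X)^k\,\Pi_1\times\dots\times\Pi_k$ is a measure on geodesics starting at $\mathbf x$, with $(e_1)_\sharp\Pi=\mm^k$ and $t^{kN}(e_t)_\sharp\Pi\leq\mm^k$. For a given set $A\subseteq X^k$, restrict $\Pi$ to $e_1^{-1}(A)$ and normalize.
\end{proof}

We shall verify Ohta's condition through the following criterion.

\begin{lemma}\label{maps}
Let $X$ be a weighted convex body with density $w$. Suppose that for each $x\in X$ there are injective Lipschitz maps $T_t:X\to X$, $0<t\leq1$, such that
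\begin{itemize}
\item[\rm(i)] for every $y$, the curve $t\mapsto T_t(y)$ extends to a geodesic from $x$ to $y$;
\item[\rm(ii)] for every $t$, we have $w(T_t(y))\,|\det DT_t(y)|\geq t^Nw(y)$ for a.e.\ $y\in X$.
\end{itemize}
Then $X$ satisfies $\MO(0,N)$.
\end{lemma}

\begin{proof}
By (ii) and the area formula, $t^N\mm(T_t^{-1}(F))\leq\mm(F)$ for every Borel set $F$. Take for $\Pi$ the image of $\mm(A)^{-1}\mm|_A$ under the map sending $y$ to the geodesic in (i).
\end{proof}

Sturm's condition will be ruled out by a covering of the midpoint sets.

\begin{lemma}\label{obstruction}
Let $(X,\d,\mm)$ satisfy $\MS(K',N')$, where $|K'|(\diam X)^2\leq1$. Let $A,B\subseteq X$ be Borel sets with $\mm(A)=\mm(B)>0$. Let $E_x$ and $F_y$ be the sections of Borel subsets of $A\times X$ and $B\times X$, and suppose that for all $x\in A$ and $y\in B$,
\[
Z_{1/2}(x,y)\subseteq E_x\cup F_y,\qquad\max\{\mm(E_x),\mm(F_y)\}\leq\delta\,\mm(B).
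\]
Then $2^{N'+2}\delta\geq1$.
\end{lemma}

\begin{proof}
Write $P=P_{1/2}$. For almost every $(x,y)\in A\times B$ we have $P(x,y;E_x)+P(x,y;F_y)\geq1$. Integrate this inequality, applying \eqref{S1} to the first term and \eqref{S2} to the second. By Lemma \ref{coeff}(ii),
\[
\mm(B)^2\leq2^{N'+1}\left(\int_A\mm(E_x)\,\d\mm(x)+\int_B\mm(F_y)\,\d\mm(y)\right)\leq2^{N'+2}\delta\,\mm(B)^2.\qedhere
\]
\end{proof}

Finally, let $\phi$ be the convolution of $s\mapsto\max\{s,1/8\}$ with an even smooth probability density supported in $[-1/16,1/16]$. Then
\begin{equation}\label{phi1}
\phi(s)=\tfrac18\ \text{ for }s\leq\tfrac1{16},\qquad\phi(s)=s\ \text{ for }s\geq\tfrac3{16}.
\end{equation}
Also $0\leq\phi'\leq1$ and $\phi(s)\geq\max\{s,1/8\}$. It follows that, for $0<s\leq1$,
\begin{equation}\label{phi2}
0\leq\frac{\phi'(s)}{\phi(s)}\leq\min\Big\{\frac1s,8\Big\},\qquad\phi(s)\,\phi(1-s)\leq\frac14.
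\end{equation}

\section{Separation of the two conditions}\label{sec3}

We denote the coordinates on $\R^3$ by $(h,u,v)$, and those of a point $x$ by $(h_x,u_x,v_x)$. Consider the norm
\[
\|(h,u,v)\|:=\max\big\{|h|,\ |h-u|+|v|\big\}.
\]
For $h\geq0$,
\begin{equation}\label{cone}
\|(h,u,v)\|=h\quad\Longleftrightarrow\quad|v|\leq u\ \text{ and }\ u+|v|\leq2h.
\end{equation}
Put $a:=1/64$ and
\[
X:=\Big\{0\leq h\leq1,\quad|u|+|v|\leq\frac a4+h,\quad|u-a|+|v|\leq\frac a4+1-h\Big\}.
\]
This convex body is invariant under the isometry $\sigma(h,u,v):=(1-h,a-u,-v)$, and
\begin{equation}\label{tube}
\Big\{a\leq h\leq1,\ |u-a|+|v|\leq\frac a4\Big\}\subseteq X\subseteq\big\{|u|+|v|\leq2\big\}.
\end{equation}

Fix a smooth even function $\beta:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Given $0<\eta\leq a/16$, define
\[
G(u,v):=\exp\left(2\log\frac1\eta\cdot\beta\Big(\frac{u-a}\eta\Big)\,\beta\Big(\frac{16v}a\Big)\right).
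\]
Thus $1\leq G\leq\eta^{-2}$. We have $G=1$ unless $|u-a|\leq\eta$ and $|v|\leq a/16$, while $G=\eta^{-2}$ if $|u-a|\leq\eta/2$ and $|v|\leq a/32$. Moreover,
\begin{equation}\label{Lambda}
|\partial_u\log G|+|\partial_v\log G|\leq\frac\Lambda4,\qquad\text{where }\ \Lambda:=16\,\|\beta'\|_\infty\,\frac1\eta\log\frac1\eta.
\end{equation}
Let $M$ be any real number with
\begin{equation}\label{M}
M\geq4\Lambda/a;
\end{equation}
in particular $M\geq4$. The densities and the measure are
\[
w_0:=\phi(h)^MG(u,v),\qquad w_1:=w_0\circ\sigma,\qquad\mm:=(w_0+w_1)\,\mathcal L^3|_X.
\]
Throughout this section, $C_0,C_1,C_2$ are absolute constants. It is essential that they do not depend on $\eta$ or $M$.

\subsection{Verification of Ohta's condition}

\begin{proposition}\label{P3.1}
There is an absolute constant $C_0\geq3$ such that $(X,\|\cdot\|,\mm)$ satisfies $\MO(0,M+C_0)$.
\end{proposition}

\begin{proof}
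Since $\sigma$ is an isometry, Lemma \ref{sum}(i) reduces the assertion to the density $w_0$. Fix $x\in X$ and write $r(y):=\|y-x\|$. The argument has three steps.

\paragraph{Step 1.} Suppose that $\xi$ is a smooth vector field on $\R^3$ such that
\begin{itemize}
\item[(F1)] $y-a\,\xi(y)\in X$ for all $y\in X$;
\item[(F2)] $\|\xi\|=r$ on $X$, and $r'=-r$ along integral curves of $-\xi$ in $X$;
\item[(F3)] $\dv\xi\leq C_0$ and $\xi\cdot\nabla\log w_0\leq M$ on $X$.
\end{itemize}
Let $\Phi_s$ be the flow of $-\xi$. By (F1) and convexity, Euler polygons which start in $X$ and have step at most $a$ stay in $X$. Hence $\Phi_s(X)\subseteq X$ for all $s\geq0$.

Put $T_t:=\Phi_{\log(1/t)}$. These maps are injective and Lipschitz on $X$. By (F2), $r(T_t(y))=t\,r(y)$ and the curve $t\mapsto T_t(y)$ has constant speed $r(y)$. It therefore extends to a geodesic from $x$ to $y$. By Liouville's formula and (F3),
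\[
\frac{\d}{\d s}\log\Big(w_0(\Phi_s(y))\det D\Phi_s(y)\Big)=-\big(\dv\xi+\xi\cdot\nabla\log w_0\big)(\Phi_s(y))\geq-(M+C_0).
\]
So the hypotheses of Lemma \ref{maps} hold at $x$ with $N=M+C_0$. It remains to find $\xi$.

\paragraph{Step 2.} Assume that $h_x\geq a/4$, and take $\xi(y):=y-x$. Properties (F1) and (F2) are clear, and $\dv\xi=3$. By \eqref{phi2}, for $0\leq h\leq1$,
\begin{equation}\label{slack}
(h-h_x)\frac{\phi'(h)}{\phi(h)}\leq1-h_x.
\end{equation}
Indeed, the left side is non-positive if $h\leq h_x$, and is at most $1-h_x/h$ otherwise. By \eqref{tube} and \eqref{Lambda}, $|\xi\cdot\nabla\log G|\leq\Lambda$ on $X$. Hence \eqref{M} gives
\[
\xi\cdot\nabla\log w_0\leq M\Big(1-\frac a4\Big)+\Lambda\leq M.
\]

\paragraph{Step 3.} Assume that $h_x<a/4$, so that $|u_x|+|v_x|\leq a/2$. Put
\[
U:=\Big\{h\geq2a,\ |u-a|+|v|\leq\frac a4\Big\},\qquad U':=\Big\{h\geq4a,\ |u-a|+|v|\leq\frac a8\Big\}.
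\]
Fix, independently of $x$, $\eta$ and $M$, a smooth function $\chi:\R^3\to[0,1]$ which is supported in $U$ and equals $1$ on $U'$. Writing $y-x=(\bar h,\bar u,\bar v)$, define
\[
\xi(y):=\big(\bar h,\ (1-\chi(y))\,\bar u,\ (1-\chi(y))\,\bar v\big).
\]

For (F1), observe that
\[
y-a\,\xi(y)=(1-\chi(y))\big(y+a(x-y)\big)+\chi(y)\big(y-(a\bar h,0,0)\big).
\]
The point $y+a(x-y)$ lies in $X$ by convexity. If $\chi(y)>0$, then $y\in U\cap X$ and $0<\bar h\leq1$, so $y-(a\bar h,0,0)\in X$ by \eqref{tube}. This proves (F1).

Outside $U$ we have $\xi(y)=y-x$, and (F2) is clear. For $y\in U$,
\[
\bar u-|\bar v|\geq a-\frac a4-\frac a2>0,\qquad\bar u+|\bar v|\leq\frac{7a}4<2\bar h.
\]
These inequalities are strict, so \eqref{cone} shows that $r=\bar h$ in a neighbourhood of $U$. Since the first component of $\xi$ is $\bar h$, we obtain $r'=-r$ there. The two conditions in \eqref{cone} persist when $(\bar u,\bar v)$ is multiplied by $1-\chi(y)$, so also $\|\xi(y)\|=\bar h=r(y)$. This proves (F2).

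Next,
\[
\dv\xi=3-2\chi-\bar u\,\partial_u\chi-\bar v\,\partial_v\chi
\]
is bounded on $X$ by an absolute constant $C_0\geq3$. To estimate $\xi\cdot\nabla\log w_0$ we distinguish two regions.
\begin{itemize}
\item If $h\leq4a=1/16$, then $\phi'(h)=0$, and $\xi\cdot\nabla\log w_0\leq\Lambda\leq M$.
\item If $h\geq4a$, then $\chi=1$ wherever $\nabla G\neq0$. As $G$ does not depend on $h$, we get $\xi\cdot\nabla\log G=0$. Hence $\xi\cdot\nabla\log w_0\leq M$ by \eqref{slack}.
\end{itemize}
Thus (F3) holds, and the proposition follows from Lemma \ref{maps}.
\end{proof}

\subsection{Failure of Sturm's condition}

\begin{proposition}\label{P3.2}
There is an absolute constant $C_2$ with the following property. Let $k\geq1$ be an integer, and let $\varepsilon>0$ and $K'\in\R$ satisfy $|K'|(\varepsilon\diam X^k)^2\leq1$. If $(X^k,\varepsilon\,\d_k,\mm^k)$ satisfies $\MS(K',N')$, then
\[
N'\geq k\Big(M+\frac12\log_2\frac1\eta-C_2\Big).
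\]
\end{proposition}

\begin{proof}
We construct sets to which Lemma \ref{obstruction} applies. Midpoints are unchanged by rescaling, so we work with the original distance.

\paragraph{Step 1.} Define
\[
B:=\Big\{1-\frac1M\leq h\leq1,\ |u-a|\leq\frac\eta2,\ |v|\leq\frac a{32}\Big\},\qquad A:=\sigma(B).
\]
Both sets lie in $X$, by \eqref{tube}. On $B$ we have $w_0\geq(1-1/M)^M\eta^{-2}\geq\eta^{-2}/4$. Hence
\begin{equation}\label{massB}
\mm(A)=\mm(B)\geq\frac a{64M\eta}.
\end{equation}
For $x\in A$ and $y\in B$, put
\begin{align*}
S&:=\Big\{z\in X:\ \Big|h_z-\frac12\Big|\leq\frac1{2M}\Big\},\\
S_*&:=\big\{z\in S:\ |u_z|>\eta,\ |u_z-a|>\eta\big\},\\
E_x&:=\big\{z\in S:\ |u_z|\leq\eta,\ |v_z-v_x|\leq2\eta\big\},\\
F_y&:=S_*\cup\big\{z\in S:\ |u_z-a|\leq\eta,\ |v_z-v_y|\leq2\eta\big\}.
\end{align*}

\noindent\textbf{Claim:} $Z_{1/2}(x,y)\subseteq E_x\cup F_y$ for all $x\in A$ and $y\in B$.

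We have $h_y-h_x\geq1/2$, $|u_y-u_x-a|\leq\eta$ and $|v_y-v_x|\leq a/16$. So \eqref{cone} gives $\|y-x\|=h_y-h_x$. Let $z$ be a midpoint of $x$ and $y$. Since $h$ is $1$-Lipschitz, we must have
\[
\|z-x\|=h_z-h_x=h_y-h_z=\|y-z\|.
\]
In particular $h_z=(h_x+h_y)/2$, and $z\in S$. Applying \eqref{cone} to $z-x$ and $y-z$, we obtain
\[
|v_z-v_x|\leq u_z-u_x,\qquad|v_y-v_z|\leq u_y-u_z.
\]
If $|u_z|\leq\eta$, the first inequality shows that $z\in E_x$. If $|u_z-a|\leq\eta$, the second shows that $z\in F_y$. Otherwise $z\in S_*\subseteq F_y$. The claim follows.

\paragraph{Step 2.} On $S$, both $\phi(h)^M$ and $\phi(1-h)^M$ are at most $2^{-M}(1+1/M)^M\leq3\cdot2^{-M}$. Hence
\[
w_0+w_1\leq6\cdot2^{-M}\eta^{-2}\ \text{ on }S,\qquad w_0+w_1\leq6\cdot2^{-M}\ \text{ on }S_*.
\]
By \eqref{tube}, the volume of $S_*$ is at most $8/M$, and that of $S\setminus S_*$ is at most $16\eta/M$. Each of $E_x$ and $F_y\setminus S_*$ has volume at most $8\eta^2/M$. Therefore
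\[
\mm(S)\leq\frac{144\cdot2^{-M}}{M\eta},\qquad\max\{\mm(E_x),\mm(F_y)\}\leq\frac{96\cdot2^{-M}}M.
\]
In view of \eqref{massB}, there is an absolute constant $C_1\geq1$ such that
\begin{equation}\label{small}
\mm(S)\leq C_12^{-M}\mm(B),\qquad\max\{\mm(E_x),\mm(F_y)\}\leq C_1\eta\,2^{-M}\mm(B).
\end{equation}

\paragraph{Step 3.} Let $\mathbf x\in A^k$ and $\mathbf y\in B^k$. Denote by $\mathbf E_{\mathbf x}$ the set of $\mathbf z\in S^k$ such that $z_i\in E_{x_i}$ for at least $k/2$ indices $i$. Define $\mathbf F_{\mathbf y}$ in the same way from the sets $F_{y_i}$. By \eqref{midprod} and the claim,
\[
Z_{1/2}(\mathbf x,\mathbf y)\subseteq\mathbf E_{\mathbf x}\cup\mathbf F_{\mathbf y}.
\]
There are at most $2^k$ possible sets of indices, so \eqref{small} yields
\[
\max\{\mm^k(\mathbf E_{\mathbf x}),\mm^k(\mathbf F_{\mathbf y})\}\leq\big(2C_1\sqrt\eta\,2^{-M}\big)^k\,\mm^k(B^k).
\]
Lemma \ref{obstruction} now gives $2^{N'+2}(2C_1\sqrt\eta\,2^{-M})^k\geq1$. Taking logarithms proves the assertion with $C_2:=2+\log_2(2C_1)$.
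\end{proof}

The two propositions give our first main result.

\begin{theorem}\label{T3.3}
There are absolute constants $c,N_0>0$ such that the following hold for all $K,K'\in\R$ and $N\geq N_0$.
\begin{itemize}
\item[\bf(a)] Some three-dimensional weighted convex body satisfies $\MO(K,N)$ and fails $\MS(K',N')$ for every $1<N'\leq N+\frac14\log_2N$.
\item[\bf(b)] Some weighted convex body satisfies $\MO(K,N)$ and fails $\MS(K',N')$ for every $1<N'\leq(1+c)N$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $0<\eta\leq a/16$, that $M$ satisfies \eqref{M}, and that $k(M+C_0)\leq N-1$. By Proposition \ref{P3.1} and Lemma \ref{sum}(ii), the weighted convex body $(X^k,\varepsilon\,\d_k,\mm^k)$ satisfies $\MO(0,N-1)$ for every $\varepsilon>0$. Choose $\varepsilon$ so small that Lemma \ref{coeff}(i) and Proposition \ref{P3.2} both apply. The space then satisfies $\MO(K,N)$, and it can satisfy $\MS(K',N')$ only if
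\begin{equation}\label{necessary}
N'\geq k\Big(M+\frac12\log_2\frac1\eta-C_2\Big).
\end{equation}

{\bf(a)} Take $k=1$, $M=N-1-C_0$ and $\eta=N^{-2/3}$. Then $\Lambda=O(N^{2/3}\log N)$, so these parameters are admissible for large $N$. The right side of \eqref{necessary} equals
\[
N+\tfrac13\log_2N-1-C_0-C_2,
\]
which exceeds $N+\frac14\log_2N$ for large $N$.

{\bf(b)} Fix $\eta\leq a/16$ with $\frac12\log_2(1/\eta)\geq C_0+C_2+1$, and then fix $M$ satisfying \eqref{M}. The number $N_1:=M+C_0$ is an absolute constant. Take $k:=\lfloor(N-1)/N_1\rfloor$. For large $N$, the right side of \eqref{necessary} is at least
\[
k(N_1+1)\geq(N-1-N_1)\Big(1+\frac1{N_1}\Big)>\Big(1+\frac1{2N_1}\Big)N.
\]
So we may take $c:=1/(2N_1)$.
\end{proof}

\section{Poincar\'e constants on branching spaces}\label{sec4}

Let $n\geq2$ be an integer, and put
\[
\vartheta:=\frac1{16n},\qquad\ell_j:=\vartheta^{j-1},\qquad M_j:=n+1-j\qquad(1\leq j\leq n).
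\]
We equip the box $Q:=\prod_{j=1}^n[0,\ell_j]$ with the $\ell^\infty$ distance, for which it has diameter $1$. In this section, $y_j$ denotes the $j$-th coordinate of $y\in Q$, and
\[
w_0(y):=\prod_{j=1}^n\phi\Big(\frac{y_j}{\ell_j}\Big)^{M_j},\qquad w_1(y):=\prod_{j=1}^n\phi\Big(1-\frac{y_j}{\ell_j}\Big)^{M_j},\qquad\mm:=(w_0+w_1)\,\mathcal L^n|_Q.
\]
The two densities are exchanged by the reflection through the centre of $Q$.

Contraction along straight segments would pay for all the exponents $M_j$ at once. Instead, we keep the $j$-th coordinate fixed until the distance to the centre of contraction has dropped to $\ell_j$.

\begin{proposition}\label{P4.1}
The space $(Q,\|\cdot\|_\infty,\mm)$ satisfies $\MO(0,n+2)$.
\end{proposition}

\begin{proof}
By symmetry and Lemma \ref{sum}(i), it suffices to treat $w_0$. Fix $x\in Q$. For $y\neq x$, let $R:=\|y-x\|_\infty$ and define
\[
z_j(r):=x_j+\frac{\min\{r,\ell_j\}}{\min\{R,\ell_j\}}\,(y_j-x_j),\qquad0\leq r\leq R.
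\]
Set $T_t(y):=z(tR)$ and $T_t(x):=x$. We check the hypotheses of Lemma \ref{maps}.

\paragraph{Step 1.} Each $z_j(r)$ lies between $x_j$ and $y_j$, so $z(r)\in Q$. Since $|y_j-x_j|\leq\min\{R,\ell_j\}$, the curve $z$ is $1$-Lipschitz. It joins two points at distance $R$, so $t\mapsto T_t(y)$ is a geodesic from $x$ to $y$.

The map $T_t$ multiplies $y_j-x_j$ by
\[
\rho_j(R):=\frac{\min\{tR,\ell_j\}}{\min\{R,\ell_j\}}\in[t,1].
\]
This function equals $t$ for $R\leq\ell_j$ and is Lipschitz in $R$, so $T_t$ is Lipschitz. The point $T_t(y)$ determines $R=\|T_t(y)-x\|_\infty/t$, and therefore determines $y$. Thus $T_t$ is injective.

\paragraph{Step 2.} For almost every $y$, there is a unique index $l$ with $|y_l-x_l|=R$. Near such a point, $R$ depends only on $y_l$, and $\rho_l=t$ because $R\leq\ell_l$. So all off-diagonal entries of $DT_t(y)$ lie in the $l$-th column, and $\det DT_t(y)=\prod_j\rho_j(R)$ almost everywhere.

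For $0<r<1$, let $i(r)\geq1$ be the number of indices $j$ with $\ell_j>r$. Since $\log(1/\rho_j(R))=\int_{tR}^R\mathbf 1_{\{r<\ell_j\}}\,\d r/r$, we obtain
\begin{equation}\label{jac}
-\log\det DT_t(y)=\int_{tR}^Ri(r)\,\frac{\d r}r.
\end{equation}

\paragraph{Step 3.} Fix $r\in(0,R)$ different from all the $\ell_j$, and write $i=i(r)$. Then $r\,z_j'(r)=z_j(r)-x_j$ for $j\leq i$, and $z_j'(r)=0$ for $j>i$. Hence
\[
r\frac{\d}{\d r}\log w_0(z(r))=\sum_{j\leq i}M_j\,\frac{z_j-x_j}{\ell_j}\cdot\frac{\phi'}{\phi}\Big(\frac{z_j}{\ell_j}\Big).
\]
By \eqref{phi2} and $x_i\geq0$, the term with $j=i$ is at most $M_i$. For $j<i$ we have $|z_j-x_j|\leq r<\ell_i$, so the corresponding term is at most $8n\vartheta^{i-j}$. The latter terms add up to at most $8n\vartheta/(1-\vartheta)\leq1$. Together with \eqref{jac} and the identity $i+M_i=n+1$, this gives
\[
\log\frac{w_0(y)}{w_0(T_t(y))\det DT_t(y)}\leq\int_{tR}^R\big(i(r)+M_{i(r)}+1\big)\frac{\d r}r=(n+2)\log\frac1t.
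\]
This is condition (ii) of Lemma \ref{maps} with $N=n+2$.
\end{proof}

\begin{theorem}\label{T4.2}
There are absolute constants $C,N_0>0$ such that, for all $K\in\R$ and $N\geq N_0$, some weighted convex body $X$ satisfies $\MO(K,N)$ and
\[
(\diam X)^p\lambda_p(X)\leq2^{-N^2/2+CpN\log N}\qquad\text{for every }p\geq1.
\]
\end{theorem}

\begin{proof}
Take $n:=\lfloor N\rfloor-3$. By Proposition \ref{P4.1} and Lemma \ref{coeff}(i), a rescaled copy of $Q$ satisfies $\MO(K,N)$. The quantity $(\diam X)^p\lambda_p(X)$ is scale invariant, so it suffices to estimate $\lambda_p(Q)$. Consider
\[
f:=\frac{w_0-w_1}{w_0+w_1}=\tanh\frac g2,\qquad g:=\log\frac{w_0}{w_1}.
\]
By symmetry, $\int_Qf\,\d\mm=0$.

We first show that $|f|$ is close to $1$ on most of $Q$. We have $(1-f^2)(w_0+w_1)\leq2\sqrt{w_0w_1}$, and \eqref{phi2} gives
\[
\sqrt{w_0w_1}\leq2^{-\sum_jM_j}=2^{-n(n+1)/2}.
\]
Since $\phi(s)\geq s$, we also have $\mm(Q)\geq2\mathcal L^n(Q)\prod_j(M_j+1)^{-1}$. Consequently,
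\begin{equation}\label{kappa}
\kappa:=\frac1{\mm(Q)}\int_Q(1-f^2)\,\d\mm\leq(n+1)^n\,2^{-n(n+1)/2}.
\end{equation}
For large $N$ we have $\kappa\leq1/4$. By Markov's inequality, $f^2\geq1/2$ on a set of measure at least $\mm(Q)/2$, and so
\[
\int_Q|f|^p\,\d\mm\geq2^{-p/2-1}\,\mm(Q).
\]

On the other hand, \eqref{phi2} shows that
\[
\Lip(g)\leq\sum_j\frac{16M_j}{\ell_j}\leq(16n)^{n+1}=:L.
\]
Hence $\Lip(f)\leq\frac L2(1-f^2)$. As $0\leq1-f^2\leq1$, we get $\int_Q\Lip(f)^p\,\d\mm\leq(L/2)^p\kappa\,\mm(Q)$. Combining these bounds with \eqref{kappa},
\[
\lambda_p(Q)\leq2L^p\kappa\leq2\,(16n)^{p(n+1)}(n+1)^n\,2^{-n(n+1)/2}.
\]
Since $n\leq N$ and $n(n+1)/2\geq N^2/2-4N$, the theorem follows.
\end{proof}

We finish with three consequences. The first concerns the question in \cite{EB}. The second concerns the democratic couplings of \cite{LV07}, for which almost everywhere uniqueness of geodesics gives the constant $2^N$. The third concerns the localization of Cavalletti--Mondino \cite{CM}, which gives needles with $N'=N$ on essentially non-branching spaces.

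\begin{corollary}\label{C4.3}
There is an absolute constant $C$ such that, for every large $N$, some $\MO(0,N)$ space $(X,\d,\mm)$ with $\mm(X)=\diam X=1$ has the following properties, where $\Gamma:=N^2/2-CN\log N$.
\begin{itemize}
\item[\bf(a)] Every weak local $(1,1)$-Poincar\'e inequality on $X$ has constant at least $2^{\Gamma}$, whatever the dilation of the balls.
\item[\bf(b)] If a probability measure $\Pi$ on $\Geo(X)$ satisfies $(e_0,e_1)_\sharp\Pi=\mm\times\mm$ and $(e_t)_\sharp\Pi\leq H\mm$ for all $t$, then $H\geq2^{\Gamma}$.
\item[\bf(c)] Let $N'>1$. Suppose that every Lipschitz function $f$ with zero mean admits a mixture $\nu=\int\mm_q\,\d\mathfrak q(q)$ with $\mm|_{\{f\neq0\}}\leq\nu\leq\mm$, where each $\mm_q$ is an $\MO(0,N')$ measure on a geodesic segment and $\int f\,\d\mm_q=0$. Then $N'\geq\Gamma$.
\end{itemize}
\end{corollary}

\begin{proof}
Take the space of Theorem \ref{T4.2} with $K=0$, and normalize it. In each case we bound $\lambda_1(X)$ or $\lambda_2(X)$ from below. The assertions then follow from Theorem \ref{T4.2}, after enlarging $C$.

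{\bf(a)} A ball of radius $2$ is the whole space. So an inequality with constant $C_P$ gives $\lambda_1(X)\geq1/(2C_P)$.

{\bf(b)} If $f$ is Lipschitz with zero mean, then
\[
\int_X|f|\,\d\mm\leq\int|f(\gamma_1)-f(\gamma_0)|\,\d\Pi(\gamma)\leq\int_0^1\!\!\int\Lip(f)(\gamma_t)\,\d\Pi(\gamma)\,\d t\leq H\int_X\Lip(f)\,\d\mm.
\]
Thus $\lambda_1(X)\geq1/H$.

{\bf(c)} Segments are non-branching and have length at most $1$. Applying \eqref{HM} to each $\mm_q$ and integrating in $q$, we obtain $\lambda_2(X)\geq2^{-N'-1}$.
\end{proof}

\begin{appendices}
\section{Proof of Lemma \ref{coeff}}\label{app}

\begin{proof}
Write $\alpha=\theta\sqrt{|K|/(N-1)}$. The case $\alpha=0$ is immediate in both parts.

(i) It suffices to show that $\varsigma^{(t)}_{K,N}(\theta)\leq t^{N-1}$ for all $t\in(0,1]$ when $\theta$ is small. If $K<0$, then $\sinh(t\alpha)\leq t\sinh\alpha$, and so $\varsigma^{(t)}_{K,N}(\theta)\leq t^N$. Let $K>0$ and $\alpha<\pi$. The function $s\mapsto1-s\cot s$ is increasing on $(0,\pi)$ and tends to $0$ as $s\to0$. Hence
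\[
\log\frac{\sin(t\alpha)}{t\sin\alpha}=\int_{t\alpha}^{\alpha}(1-s\cot s)\,\frac{\d s}s\leq(1-\alpha\cot\alpha)\log\frac1t.
\]
If $\theta$ is so small that $(N-1)(1-\alpha\cot\alpha)\leq1$, we conclude that $\varsigma^{(t)}_{K,N}(\theta)\leq t^N\cdot t^{-1}$.

(ii) If $K>0$, then $\varsigma^{(1/2)}_{K,N}(\theta)\geq2^{-N}$, because $\sin(\alpha/2)\geq\frac12\sin\alpha$ on $(0,\pi)$. If $K<0$, the inequality $\cosh s\leq e^{s^2/2}$ gives
\[
\varsigma^{(1/2)}_{K,N}(\theta)=2^{-N}\big(\cosh(\alpha/2)\big)^{-(N-1)}\geq2^{-N}e^{-|K|\theta^2/8}\geq2^{-N-1}.\qedhere
\]
\end{proof}
\end{appendices}

\end{document}
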